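\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bN}{\beta^{(N)}_A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Stability below the injectivity threshold]{Stability in Phase Retrieval below the Injectivity Threshold: An Exponential Law and Sharp List Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stability of recovering $x\in\R^d$ from $|Ax|\in\R^m_+$ when the decoder may return $N$ candidates. This leads to a condition number $\beta_A^{(N)}$, which is the usual one for $N=1$. We prove that every $A$ with $m=d+k$ rows satisfies
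\[
\beta_A^{(N)}\ \gtrsim\ \frac km\Big(\frac{2^m}{N}\Big)^{1/k}
\]
whenever the right side exceeds an absolute constant, and that most signals exhibit this instability. Gaussian matrices attain the bound up to a power of $m/k$. Thus, for large fixed lists, the optimal condition number at redundancy $\alpha=m/d$ is $2^{\alpha/(\alpha-1)}(\alpha-1)^{O(1)}$ as $\alpha\downarrow1$.

We also determine the redundancy needed for each list size. It equals $1+1/j$ for $2^{j-1}\le N<2^j$. In particular, at $m=2d-1$, where Gaussian matrices are exponentially unstable, two candidates restore a dimension-free condition number. Over $\C$, we prove dimension-free H\"older stability with $N$ candidates at every redundancy above $2+2/N$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Phase retrieval}
Let $\BH\in\{\R,\C\}$ and $A\in\BH^{m\times d}$. In phase retrieval one observes
\[
\Phi_A(x):=|Ax|\in\R^m_+,
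\]
the modulus being taken entrywise. Errors are measured by
\[
\dist(x,y):=\min\{\|x-cy\|:c\in\BH,\ |c|=1\}.
\]
There are two thresholds in the real case. Determining every signal takes $2d-1$ measurements, while $d+1$ determine almost every signal \cite{BCE}. In the complex case the thresholds are about $4d$ and $2d$ \cite{CEHV,Xu}.

\subsection{Stability with a list of candidates}
Let $L_A$ and $U_A$ be the best lower and upper Lipschitz constants of $\Phi_A$. It is known that $U_A=\|A\|$. Xia, Xu and Xu \cite{XXX} studied the condition number $\beta_A=U_A/L_A$ and asked how small it can be for given $m$ and $d$. They found its limiting value as $m/d\to\infty$.

When measurements are scarce, $\beta_A$ says little. It is infinite for $m<2d-1$. For a real Gaussian matrix with $m=2d-1$ it equals $4^{d+o(d)}$ \cite{Shmalo}. A single pair of signals is enough to make it this large, so it does not show how much information is really lost.

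Coding theory handles the same difficulty by allowing a short list of answers \cite{Elias}. For an integer $N\ge1$ we accordingly define
\begin{equation}\label{eq:def}
L_A^{(N)}:=\inf_{x_0,\dots,x_N}
\frac{\max_{i,l}\|\Phi_A(x_i)-\Phi_A(x_l)\|}{\min_{i\ne l}\dist(x_i,x_l)},
\qquad \bN:=\frac{\|A\|}{L_A^{(N)}} .
\end{equation}
The infimum is over tuples with a positive denominator, and $\bN=\infty$ if $L_A^{(N)}=0$. Then $\beta_A^{(1)}=\beta_A$. Passing to subtuples shows that $\bN$ is nonincreasing in $N$.

The meaning of \eqref{eq:def} is the following. For every $b\in\R^m$ and $\delta\ge0$,
\begin{equation}\label{eq:cover}
\{x:\|\Phi_A(x)-b\|\le\delta\}\ \text{ is covered by $N$ balls of radius }\ 2\delta/L_A^{(N)} .
\end{equation}
Indeed, this set cannot contain $N+1$ points at pairwise distances larger than that radius. Two questions arise.

\medskip
\noindent Question I. Is there a lower bound on $\bN$ that holds for every matrix and that some matrices attain?

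\noindent Question II. How many measurements does a bounded $\bN$ require for a given $N$?

\subsection{Our contribution}
We answer Question I for real matrices with few redundant rows. Theorem \ref{th:lower} shows that every $A\in\R^{m\times d}$ with $m=d+k$ obeys
\begin{equation}\label{eq:intro}
\bN\ \gtrsim\ \frac km\Big(\frac{2^m}N\Big)^{1/k}
\end{equation}
as soon as the right side exceeds an absolute constant. The obstruction occurs at most signals. Theorem \ref{th:optimal} shows that Gaussian matrices match \eqref{eq:intro}. Suppose that $m/d\to\alpha$ with $\alpha>1$ close to $1$, put $\kappa=\alpha/(\alpha-1)$, and fix $N\ge2^{\lceil\kappa^2\rceil}$. Then, for all large $d$,
\begin{equation}\label{eq:law}
\kappa^{-1}\,2^{\kappa}\ \lesssim\ \inf_{A\in\R^{m\times d}}\bN\ \lesssim\ \kappa^{4}\,2^{\kappa}.
\end{equation}

Theorem \ref{th:threshold} answers Question II in the real case. The critical redundancy is
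\[
1+\frac1j\qquad\text{for}\qquad 2^{j-1}\le N<2^j .
\]
Below it, $\bN=\infty$ for every matrix. Above it, Gaussian matrices have $\bN$ bounded independently of $d$. Lists of size $1,2,4,8$ thus require redundancy $2,\frac32,\frac43,\frac54$, and intermediate list sizes bring no saving.

Theorem \ref{th:complex} treats complex Gaussian matrices. At any redundancy above $2+2/N$ they determine every signal up to $N$ candidates, with a H\"older estimate independent of $d$. So in both fields, bounded lists give stable recovery of \emph{all} signals at every redundancy above the one needed for almost every signal.

\subsection{Related work}

\subsubsection{Stability for all signals}
Real injectivity is equivalent to the complement property \cite{BCE}. Quantitative forms of it were given in \cite{BCMN,BW}, and Gaussian matrices have bounded $\beta_A$ at every redundancy above $2$ \cite{BCMN}. Balan and Wang \cite{BW} showed that stability must degrade at $m=2d-1$. They conjectured that it does so exponentially for every matrix; see also \cite{Open}. Exponential instability is now known for Gaussian matrices \cite{Shmalo} and for other random ensembles \cite{YWS}.

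\subsubsection{Recovery of typical signals}
Injectivity for almost every signal is studied in \cite{BCE,FMNW,Xu}. The link between $d+1$ real measurements and subset sums appears in \cite{FMNW}. For Gaussian matrices and random signals, the noiseless thresholds $\alpha=1$ and $\alpha=2$ are discussed in \cite{BKMMZ,MLKZ}.

\subsection{Comparison to previous work}
The exponential lower bounds just mentioned concern random matrices. The bound \eqref{eq:intro} holds for every real matrix, and its base $2$ is sharp. It is the analogue of the Balan--Wang conjecture at the lower of the two real thresholds. \emph{We do not prove that conjecture}, which concerns $N=1$ and $m=2d-1$.

Theorem \ref{th:threshold} does clarify the instability at $m=2d-1$. For Gaussian matrices it consists of a single extra candidate:
\[
\beta_A^{(1)}=4^{d+o(d)},\qquad \beta_A^{(2)}=O(1).
\]
The case $j=1$ of that theorem is known \cite{BCE,BCMN}. In the complex case we give only a sufficient condition, and our H\"older exponent is not explicit.

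Several ideas are borrowed. The proof of \eqref{eq:intro} adapts the strong converse argument of channel coding. Bounding a list through its rank goes back to Zyablov and Pinsker \cite{ZP}. The construction in Theorem \ref{th:threshold}(i) extends the necessity of the complement property. The estimate \eqref{eq:volume} is a standard fact about volume sampling \cite{DW}.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $s_r(\cdot)$ for the $r$th largest singular value. For $\sigma\in\{\pm1\}^m$ and $b\in\R^m$, the product $\sigma b$ is entrywise, and $\operatorname{sign}(0)=1$. A subscript $S$ selects the entries or rows indexed by $S$. A standard Gaussian matrix has independent real or complex Gaussian entries of mean zero and variance one. ``With high probability'' means with probability tending to one as $d\to\infty$. The symbols $\lesssim$ and $\gtrsim$ hide absolute constants.

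\section{A universal lower bound for $\bN$}

The following theorem applies to every real matrix, with no assumption on the norms or positions of its rows.

\begin{theorem}\label{th:lower}
For each $\eta\in(0,1)$ there is $C_\eta>0$ with the following property. Let $A\in\R^{m\times d}$ have rank $d$, let $k=m-d\ge1$ and $N\ge1$, and suppose that
\[
\Lambda:=\frac km\Big(\frac{2^m}N\Big)^{1/k}\ \ge\ C_\eta .
\]
Draw $x$ so that $Ax$ is a standard Gaussian vector in the range of $A$. With probability at least $1-\eta$, there are pairwise inequivalent signals $x_0=x,x_1,\dots,x_N$ such that
\begin{equation}\label{eq:rivals}
\min_{i\ne l}\dist(Ax_i,Ax_l)\ \ge\ \frac{\Lambda}{C_\eta}\,\max_{i,l}\|\Phi_A(x_i)-\Phi_A(x_l)\| .
\end{equation}
In particular, $\bN\ge\Lambda/C_{1/2}$ for every $A\in\R^{m\times d}$, provided that $\Lambda\ge C_{1/2}$.
\end{theorem}

The idea is to thicken the range of $A$ by $\delta$ in the $k$ normal directions. The modulus folds $2^m$ orthants onto one, so the folded sheets must overlap once $\delta^k2^m$ is large.

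\begin{proof}
Put $\eta_0=\eta/5$ and $C_\eta=2e^8\eta_0^{-5/2}$. Define
\[
\delta=\frac{e^8}{\eta_0}\Big(\frac N{2^m}\Big)^{1/k},\qquad
\varepsilon=\delta\sqrt{\frac k{\eta_0}},\qquad
\theta=\Big(\frac m{\eta_0k}\Big)^2,\qquad
R=\sqrt{\frac k\theta}.
\]
The assumption on $\Lambda$ gives $\delta<1$ and
\begin{equation}\label{eq:ratio}
\frac\varepsilon R=\frac{C_\eta}{2\Lambda}\le\frac12 .
\end{equation}

Let $P$ be the orthogonal projection onto the range of $A$, and let $Q=I-P$. Take a standard Gaussian vector $g\in\R^m$, with density $q$. We may assume that $Ax=Pg$. Set
\[
z=Pg+\delta Qg,\qquad b=|z| .
\]
Since $\delta<1$, the density $p$ of $z$ satisfies $p\le\delta^{-k}q$ everywhere. On $\R^m_+$, the vector $b$ has density $\bar p(b)=\sum_\sigma p(\sigma b)$. Given $b$, the vector $\operatorname{sign}(z)$ has the law
\[
\pi_b(\sigma)=p(\sigma b)/\bar p(b).
\]

\textbf{Step 1: no sign pattern is likely.}
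The function $2^mq$ is a probability density on $\R^m_+$. Hence the event $\bar p(b)<\eta_02^mq(b)$ has probability at most $\eta_0$. Outside this event, every $\sigma$ satisfies
\begin{equation}\label{eq:flat}
\pi_b(\sigma)\le\frac{\delta^{-k}}{\eta_02^m}=\frac{\eta_0^{k-1}e^{-8k}}N\le\frac{e^{-8k}}N .
\end{equation}

\textbf{Step 2: many sign patterns fit the data.}
Let $\Sigma_b=\{\sigma:\|Q(\sigma b)\|\le\varepsilon\}$. As $\E\|Qz\|^2=\delta^2k$, we have $\operatorname{sign}(z)\in\Sigma_b$ with probability at least $1-\eta_0$. Equivalently, $\E\,\pi_b(\Sigma_b^c)\le\eta_0$. Therefore $\pi_b(\Sigma_b)\ge1/2$ with probability at least $1-2\eta_0$. When this and \eqref{eq:flat} hold,
\begin{equation}\label{eq:many}
\#\Sigma_b\ge\tfrac12Ne^{8k}.
\end{equation}

\textbf{Step 3: few sign patterns are close to a given one.}
Let $J=\{i:P_{ii}\ge1/2\}$. Since $\sum_i(1-P_{ii})=k$, at most $2k$ indices lie outside $J$. For $i\in J$, the variance of $z_i$ is at least $1/2$, so
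\[
\E e^{-\theta b_i^2}=(1+2\theta\operatorname{Var}z_i)^{-1/2}\le\theta^{-1/2}=\eta_0k/m .
\]
By Markov's inequality, $\sum_{i\in J}e^{-\theta b_i^2}\le k$ with probability at least $1-\eta_0$. In that case
\[
\#\{S:\|b_S\|\le R\}\le e^{\theta R^2}\prod_{i=1}^m\big(1+e^{-\theta b_i^2}\big)\le e^k\,2^{2k}\,e^k\le e^{4k}.
\]
If $\sigma$ and $\sigma'$ differ exactly on $S$, then $\dist(\sigma b,\sigma'b)=2\min(\|b_S\|,\|b_{S^c}\|)$. Thus, for each $\sigma$, at most $2e^{4k}$ patterns $\sigma'$ satisfy $\dist(\sigma b,\sigma'b)\le2R$.

\textbf{Step 4: choosing the signals.}
All the events above hold together with probability at least $1-5\eta_0=1-\eta$. Start from $\sigma_0=\operatorname{sign}(z)$ and select patterns of $\Sigma_b$ greedily, keeping the vectors $\sigma_ib$ at pairwise distances larger than $2R$. By \eqref{eq:many} and Step 3, we obtain at least $Ne^{4k}/4\ge N+1$ patterns.

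Define $x_i$ by $Ax_i=P(\sigma_ib)$. Then $x_0=x$ and $\|Ax_i-\sigma_ib\|\le\varepsilon$. Consequently, for $i\neq l$,
\[
\|\Phi_A(x_i)-\Phi_A(x_l)\|\le2\varepsilon,\qquad
\dist(Ax_i,Ax_l)\ge2R-2\varepsilon\ge R .
\]
Together with \eqref{eq:ratio}, this gives \eqref{eq:rivals}.

For the last assertion, use $\dist(Ax_i,Ax_l)\le\|A\|\dist(x_i,x_l)$. If $A$ has rank less than $d$, its kernel shows that $\bN=\infty$.
\end{proof}

\begin{remark}
The theorem also covers very small $k$ and very long lists. For $m=d+1$ and any $N=2^{o(d)}$, it gives $\bN\ge2^{d-o(d)}$.
\end{remark}

\section{The condition number $\bN$ for real Gaussian matrices}

We first state the two results of this section.

\begin{theorem}\label{th:threshold}
Let $j\ge1$ and $2^{j-1}\le N<2^j$.
\begin{enumerate}
\item[(i)] If $m\le(1+1/j)(d-1)$, then $\bN=\infty$ for every $A\in\R^{m\times d}$.
\item[(ii)] Let $m/d\to\alpha>1+1/j$, and let $A\in\R^{m\times d}$ be standard Gaussian. With high probability, $\bN\le C$, where $C$ depends only on $\alpha$ and $j$.
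\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:optimal}
Let $m/d\to\alpha\in(1,2]$, put $\kappa=\alpha/(\alpha-1)$, and let $N\ge2^{\lceil\kappa^2\rceil}$. A standard Gaussian $A\in\R^{m\times d}$ satisfies, with high probability,
\[
\bN\lesssim\kappa^4\,2^\kappa .
\]
\end{theorem}

For fixed $N$, the quantity $\Lambda$ in Theorem \ref{th:lower} tends to $2^\kappa/\kappa$. Hence Theorems \ref{th:lower} and \ref{th:optimal} together give \eqref{eq:law}.

The proofs use one geometric property of the range of $A$. We say that a subspace $V\subset\BH^m$ has property $\mathcal P(r,M,\varepsilon)$ if
\[
\|W-Y\|_F>\varepsilon
\]
whenever $W\in\BH^{m\times r}$ has orthonormal columns in $V$, and the rows of $Y\in\BH^{m\times r}$ lie on a union of $M$ \emph{real} lines through the origin of $\BH^r$.

\begin{lem}\label{lem:net}
Let $m/d\to\alpha>1$, and put $\tau=1-1/\alpha$ and $\nu=\dim_\R\BH$. Fix positive integers $r,M$ and $\varepsilon\in(0,1/6]$ such that $\nu\tau r>1$ and
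\begin{equation}\label{eq:net}
\frac{6\sqrt r\,M}{\varepsilon}\,(50\varepsilon)^{\nu\tau r}<1 .
\end{equation}
With high probability, the range of a standard Gaussian $A\in\BH^{m\times d}$ has property $\mathcal P(r,M,\varepsilon)$.
\end{lem}

The proof is given in Appendix \ref{app}. The next lemma is deterministic. It places no restriction on the norms of the vectors, so it applies at all scales at once.

\begin{lem}\label{lem:list}
Let $1\le j\le m$ and $\varepsilon\le1$, and suppose that $V\subset\R^m$ has property $\mathcal P(j+1,2^j,\varepsilon)$. Let $z_0,\dots,z_N\in V$ satisfy $\||z_i|-|z_l|\|\le\delta$ for all $i,l$. Then
\[
\min_{i\ne l}\dist(z_i,z_l)\ \lesssim\
\begin{cases}
j^{3/2}\,2^{j/2}\,\delta/\varepsilon&\text{if }N=2^{j-1},\\
j^{3/2}\,\delta/\varepsilon&\text{if }N=2^{j}.
\end{cases}
\]
\end{lem}

\subsection{Proof of Lemma \ref{lem:list}}
Put $r=j+1$, $b=|z_0|$ and $\Delta=r\delta/\varepsilon$.

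\textbf{Step 1: all the $z_i$ lie within $\Delta$ of a $j$-dimensional subspace $F$.}
This is clear if their span has dimension at most $j$. Otherwise choose $r$ of them that span a parallelepiped of maximal volume, and use them as the columns of a matrix $Z$.

Replacing each column $z_i$ by $\operatorname{sign}(z_i)b$ gives a matrix $Y_0$ with $\|Z-Y_0\|_F\le\sqrt r\delta$. Every row of $Y_0$ is a multiple of a vector in $\{\pm1\}^r$, so these rows lie on $2^j$ lines. Let $T=(Z^TZ)^{-1/2}$. The columns of $ZT$ are orthonormal and belong to $V$, and the rows of $Y_0T$ again lie on $2^j$ lines. Hence
\[
\varepsilon<\|ZT-Y_0T\|_F\le\sqrt r\,\delta/s_r(Z).
\]

Take a unit vector $v$ with $\|Zv\|=s_r(Z)$. One of its entries has modulus at least $1/\sqrt r$. The corresponding column of $Z$ is therefore within $\sqrt r\,s_r(Z)\le\Delta$ of the span $F$ of the other columns. By maximality of the volume, no $z_i$ is farther from $F$ than that column.

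\textbf{Step 2: the signs on $j$ coordinates determine a point of the list.}
Let $O\in\R^{m\times j}$ have orthonormal columns spanning $F$. Choose a random $j$-subset $S\subset[m]$ with probability $\det(O_S)^2$. These probabilities sum to one by the Cauchy--Binet formula.

For $e\in\R^m$, let $O^{t,e}$ denote $O$ with its $t$th column replaced by $e$. Cramer's rule, the Cauchy--Binet formula and Hadamard's inequality give
\begin{equation}\label{eq:volume}
\E\|O_S^{-1}e_S\|^2\le\sum_{t=1}^j\sum_S\det\big((O^{t,e})_S\big)^2\le j\|e\|^2 .
\end{equation}

Let $u_i$ be the orthogonal projection of $z_i$ onto $F$. Put $\sigma_i=\operatorname{sign}(u_i)$ and $e_i=u_i-\sigma_ib$. Then
\[
\|e_i\|=\||u_i|-b\|\le\Delta+\delta\le2\Delta .
\]
By \eqref{eq:volume}, we can fix $S$ with $O_S$ invertible such that the numbers $\rho_i=\|O_S^{-1}(e_i)_S\|$ satisfy
\begin{equation}\label{eq:rho}
\sum_{i=0}^N\rho_i^2\le4(N+1)j\Delta^2 .
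\end{equation}
Since $u_i=OO_S^{-1}(u_i)_S$, the point $u_i$ is at distance $\rho_i$ from $OO_S^{-1}(\sigma_ib)_S$. Up to sign, the latter point takes at most $2^{j-1}$ values. Therefore, among any $2^{j-1}+1$ indices there are $i\ne l$ with
\[
\dist(z_i,z_l)\le2\Delta+\rho_i+\rho_l .
\]

If $N=2^{j-1}$, we use all the indices and bound each $\rho_i$ by \eqref{eq:rho}. If $N=2^j$, then \eqref{eq:rho} shows that at least $2^{j-1}+1$ indices have $\rho_i^2\le8j\Delta^2$, and we use those. Both bounds follow. \qed

\subsection{Proofs of Theorems \ref{th:threshold} and \ref{th:optimal}}

\begin{proof}[Proof of Theorem \ref{th:threshold}(i)]
We may assume that $A$ has rank $d$. Partition $[m]$ into sets $I_0,\dots,I_j$, each of size at least $\lfloor m/(j+1)\rfloor$. The complement of each set has at most $\lceil jm/(j+1)\rceil\le d-1$ elements. So there are nonzero vectors $v_t$ with $Av_t$ supported in $I_t$. The $2^j$ signals
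\[
v_0\pm v_1\pm\dots\pm v_j
\]
have the same phaseless measurements. They are pairwise inequivalent, because the vectors $Av_t$ are nonzero and have disjoint supports.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:threshold}(ii) and Theorem \ref{th:optimal}]
Write $\kappa=\alpha/(\alpha-1)=1/\tau$ and $r=j+1$. The condition $\alpha>1+1/j$ is equivalent to $\tau r>1$. Define $\varepsilon$ by
\begin{equation}\label{eq:eps}
50\varepsilon=\big(400\sqrt r\,2^r\big)^{-1/(\tau r-1)} .
\end{equation}
For $M=2^j$ and $\nu=1$, the left side of \eqref{eq:net} equals $150/400$. Thus the range of $A$ has property $\mathcal P(j+1,2^j,\varepsilon)$ with high probability.

The usual bounds for the extreme singular values of a Gaussian matrix \cite{Ver} give, with high probability,
\[
\frac{\|A\|}{s_d(A)}\le\frac{\sqrt\alpha+1}{\sqrt\alpha-1}+o(1)\le5\kappa .
\]
Apply Lemma \ref{lem:list} to $z_i=Ax_i$, and use $\dist(x_i,x_l)\le\dist(z_i,z_l)/s_d(A)$. This yields
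\[
\beta_A^{(2^{j-1})}\lesssim\kappa\, j^{3/2}\,2^{j/2}/\varepsilon,\qquad
\beta_A^{(2^{j})}\lesssim\kappa\, j^{3/2}/\varepsilon .
\]
The first inequality proves Theorem \ref{th:threshold}(ii).

For Theorem \ref{th:optimal}, take $j=\lceil\kappa^2\rceil$. Since $\kappa\ge2$, we have $r-\kappa\ge\kappa^2/2$. By \eqref{eq:eps},
\[
\log_2\frac1{50\varepsilon}
=\kappa+\frac{\kappa\big(\kappa+\log_2(400\sqrt r)\big)}{r-\kappa}
=\kappa+O(1).
\]
The second inequality now gives $\bN\lesssim\kappa^42^\kappa$.
\end{proof}

\subsection{Recovery from noisy measurements}
For Gaussian matrices of large redundancy, \cite{XXX} derives an error bound of order $\|w\|/\sqrt m$ from the condition number, where $w$ is the noise. With a list, a bound of the same order holds down to the thresholds of Theorem \ref{th:threshold}.

\begin{coro}
Let $m/d\to\alpha>1+1/j$, and let $A\in\R^{m\times d}$ be standard Gaussian. With high probability the following holds. For all $b\in\R^m$ and $\delta\ge0$ there are $\hat x_1,\dots,\hat x_{2^{j-1}}$, depending only on $A$, $b$ and $\delta$, such that
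\[
\min_i\dist(\hat x_i,x)\le C(\alpha,j)\,\frac\delta{\sqrt m}
\]
whenever $b=|Ax|+w$ with $\|w\|\le\delta$.
\end{coro}

\begin{proof}
Combine \eqref{eq:cover} with Theorem \ref{th:threshold}(ii) and the fact that $\|A\|\gtrsim\sqrt m$ with high probability.
\end{proof}

We make no claim about the cost of computing these candidates.

\section{The complex case}

For complex signals the natural estimate is of H\"older type, as Remark \ref{rem:holder} explains.

\begin{theorem}\label{th:complex}
Let $N\ge1$ and $\alpha>2+2/N$. There are $C,\gamma>0$, depending only on $N$ and $\alpha$, with the following property. Let $m/d\to\alpha$, and let $A\in\C^{m\times d}$ be standard Gaussian. With high probability, all $x_0,\dots,x_N$ in the unit ball of $\C^d$ satisfy
\[
\min_{i\ne l}\dist(x_i,x_l)\le C\Big(\frac1{\sqrt m}\max_{i,l}\|\Phi_A(x_i)-\Phi_A(x_l)\|\Big)^{\gamma}.
\]
\end{theorem}

The limiting redundancy $2$ cannot be lowered. If $m<2d-1$, then $\Phi_A$ has an infinite fibre, because it is semialgebraic and the space of signals modulo phase has dimension $2d-1$.

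We need a lemma in fixed dimension. For $1\le r\le N+1$, put
\[
p_r=r\quad(r\le N),\qquad p_{N+1}=N+2 .
\]
For $c=(c_0,\dots,c_N)\in\C^{r\times(N+1)}$ and a row vector $w\in\C^r$, put
\[
G_c(w)=\max_{i,l}\big||wc_i|-|wc_l|\big| .
\]
For $\rho\in(0,1/2]$, call $c$ \emph{$\rho$-nondegenerate} if its columns lie in the unit ball, $s_r(c)\ge\rho$, and $\dist(c_i,c_l)\ge\rho$ for $i\ne l$.

\begin{lem}\label{lem:semi}
There is $C_1=C_1(N)\geq1$ with the following property. For every $\varepsilon_1\in(0,1)$ there is $K\ge1$ such that, for all $r\le N+1$, all $\rho\in(0,1/2]$ and all $\rho$-nondegenerate $c$, the set
\[
\{w\in\C^r:\|w\|=1,\ G_c(w)\le\rho^K\}
\]
is covered by at most $C_1\varepsilon_1^{-(p_r-1)}$ open balls of radius $\varepsilon_1$.
\end{lem}

\begin{proof}
We first show that the cone $\{G_c=0\}$ has real dimension at most $p_r$. After reordering, $c_0,\dots,c_{r-1}$ form a basis of $\C^r$. In the coordinates $\zeta_i=wc_i$, the cone is contained in
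\[
\{t(e^{\mathrm i\phi_0},\dots,e^{\mathrm i\phi_{r-1}}):t\ge0,\ \phi\in\R^r\},
\]
which has dimension $r+1$. This settles the case $r=N+1$.

If $r\le N$, write $c_r=\sum_{i<r}a_ic_i$. The nonzero points of the cone then also satisfy $|\sum_ia_ie^{\mathrm i\phi_i}|=1$. This equation holds identically in $\phi$ only if exactly one $a_i$ is nonzero and that coefficient has modulus one. That would give $\dist(c_r,c_i)=0$, which is excluded. So the dimension is at most $r$.

A semialgebraic subset of the unit ball of dimension at most $q$ is covered by $C\varepsilon_1^{-q}$ open balls of radius $\varepsilon_1$. Here $C$ depends only on the ambient dimension and on the number and degrees of the defining polynomials \cite[Chapter 5]{YC}. This gives the required cover of the unit vectors with $G_c(w)=0$.

By compactness of the sphere, the same balls cover the unit vectors with $G_{c'}(w)\le t$, provided that $c'$ is near $c$ and $t$ is small. The $\rho$-nondegenerate matrices form a compact set. Hence, for each $\rho$, some tolerance $t>0$ permits a cover of the required size for all of them.

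Let $t(\rho)$ be the supremum of such tolerances in $(0,1]$. This function is positive and nondecreasing. It is semialgebraic by the Tarski--Seidenberg theorem. A positive semialgebraic function is bounded below by a power of $\rho$ near zero \cite[Section 2.6]{BCR}. It follows that $t(\rho)>\rho^K$ on $(0,1/2]$ for some $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:complex}]
Put $\tau=1-1/\alpha$. The assumption $\alpha>2+2/N$ implies $2\tau r>p_r$ for every $r\le N+1$. For small $\varepsilon>0$, set
\[
\varepsilon_1=\frac{\varepsilon}{2\sqrt{N+1}},\qquad M_r=\big\lfloor C_1\varepsilon_1^{-(p_r-1)}\big\rfloor .
\]
With $M=M_r$ and $\nu=2$, the left side of \eqref{eq:net} is $O(\varepsilon^{2\tau r-p_r})$, with a constant depending only on $N$. We can therefore fix $\varepsilon$ so that, with high probability, the range $V$ of $A$ has property $\mathcal P(r,M_r,\varepsilon)$ for all $r\le N+1$.

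Take $K$ from Lemma \ref{lem:semi}, and choose $K'>K$ such that
\begin{equation}\label{eq:K}
3(N+1)\,2^{K-K'}\le\varepsilon/2 .
\end{equation}

Let $z_0,\dots,z_N\in V$ lie in the unit ball. Put
\[
\rho_0=\min_{i\ne l}\dist(z_i,z_l),\qquad \delta=\max_{i,l}\||z_i|-|z_l|\| ,
\]
and assume that $\rho_0>0$. Define $\rho_1=\rho_0/4\le1/2$ and $\rho_{i+1}=\rho_i^{K'}$. We claim that
\begin{equation}\label{eq:claim}
\delta>\rho_{N+2}.
\end{equation}

Suppose that \eqref{eq:claim} fails. Let $Z=(z_0,\dots,z_N)$ and set $s_{N+2}(Z)=0$. Since $s_1(Z)\ge\rho_0/2\ge\rho_1$, there is $r\le N+1$ with
\[
s_r(Z)\ge\rho_r,\qquad s_{r+1}(Z)<\rho_{r+1}.
\]
Let the columns of $W$ be the first $r$ left singular vectors of $Z$. They belong to $V$. Put $c_i=W^*z_i$, so that $\|z_i-Wc_i\|\le\rho_{r+1}$. Then $s_r(c)=s_r(Z)\geq\rho_r$ and
\[
\dist(c_i,c_l)\ge\rho_0-2\rho_{r+1}\ge\rho_r\qquad(i\ne l).
\]
Thus $c$ is $\rho_r$-nondegenerate. Moreover, $\||Wc_i|-|Wc_l|\|\le3\rho_{r+1}$ for all $i,l$. The rows $w_1,\dots,w_m$ of $W$ therefore satisfy
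\[
\sum_{n=1}^mG_c(w_n)^2\le9(N+1)^2\rho_{r+1}^2 .
\]

Replace by zero every row with $G_c(w_n)>\rho_r^K\|w_n\|$. By \eqref{eq:K}, this changes $W$ by at most
\[
3(N+1)\rho_r^{K'-K}\le\varepsilon/2
\]
in Frobenius norm. By Lemma \ref{lem:semi}, every other row is within $\varepsilon_1\|w_n\|$ of one of $M_r$ real lines. Moving these rows onto the lines changes $W$ by at most $\varepsilon_1\sqrt r\le\varepsilon/2$. This contradicts $\mathcal P(r,M_r,\varepsilon)$ and proves \eqref{eq:claim}.

Inequality \eqref{eq:claim} says that $\rho_0\le4\delta^\gamma$, where $\gamma=(K')^{-(N+1)}$. We apply it to $z_i=Ax_i/\|A\|$. With high probability both $\|A\|$ and $s_d(A)$ are comparable to $\sqrt m$, and the theorem follows.
\end{proof}

\begin{remark}\label{rem:holder}
A complex ambiguity typically destroys Lipschitz stability for every list size. Suppose that $|Ax|=|Ay|$ and $\dist(x,y)>0$. Put $u=x+y$ and $v=x-y$, and assume that $Au$ has no zero entry. Entrywise we have $\operatorname{Re}(\overline{Au}\,Av)=0$, so
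\[
|A(u+tv)|=|Au|+O(t^2)\qquad(t\in\R).
\]
Since $x$ and $y$ are inequivalent, $v$ is not a real multiple of $\mathrm iu$. Hence $\dist(u+sv,u+tv)$ is comparable to $|s-t|$ for small $s$ and $t$. Taking $t=0,h,\dots,Nh$ and letting $h\to0$ gives $\bN=\infty$.
\end{remark}

\appendix
\section{Proof of Lemma \ref{lem:net}}\label{app}

Let $k=m-d$, so that $k/m\to\tau$. The range of $A$ is a uniformly distributed $d$-dimensional subspace. It therefore has the same law as $V=\ker H$, where $H\in\BH^{k\times m}$ is standard Gaussian. With high probability, $\|H\|\le3\sqrt m$.

Suppose that $W$ and $Y$ violate $\mathcal P(r,M,\varepsilon)$. Write the $n$th row of $Y$ as $t_nu_{a(n)}$, where $u_1,\dots,u_M\in\BH^r$ are unit vectors, $a:[m]\to[M]$ and $t\in\R^m$. Then $\|t\|=\|Y\|_F\le2\sqrt r$.

Replace each $u_a$ by a nearest point of a fixed $\varepsilon/(2\sqrt r)$-net of the unit sphere of $\BH^r$. Replace $t$ by a nearest point of a fixed $\varepsilon$-net of the ball of radius $2\sqrt r$ in $\R^m$. The second net can be chosen with at most $(6\sqrt r/\varepsilon)^m$ points. We obtain a matrix $Y'$ with $\|W-Y'\|_F\le3\varepsilon$. It belongs to a deterministic family of size at most
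\[
C(r,M,\varepsilon)\,\big(6\sqrt r\,M/\varepsilon\big)^m .
\]

Since $3\varepsilon\le1/2$, we have $s_r(Y')\ge1/2$. Since $HW=0$, we also have $\|HY'\|_F\le9\varepsilon\sqrt m$. If $O$ has orthonormal columns spanning the range of $Y'$, it follows that
\[
\|HO\|_F\le18\varepsilon\sqrt m .
\]

Now fix $Y'$ of rank $r$. The variable $\nu\|HO\|_F^2$ has the $\chi^2$ distribution with $n=\nu kr$ degrees of freedom, and
\[
\mathbb P(\chi_n^2\le sn)\le(es)^{n/2}\qquad(s>0).
\]
Take $s=324\varepsilon^2m/(kr)$. For large $d$ we have $m/(kr)\le2$, because $\nu\tau r>1$. The probability that $\|HO\|_F\le18\varepsilon\sqrt m$ is thus at most $(50\varepsilon)^{\nu kr}$.

A union bound over $Y'$ shows that the failure probability is at most
\[
o(1)+C(r,M,\varepsilon)\Big(\frac{6\sqrt r\,M}\varepsilon\,(50\varepsilon)^{\nu rk/m}\Big)^m .
\]
By \eqref{eq:net}, this tends to zero. \qed

\end{document}
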